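\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Viral News under Rational Inattention:\\ Blackouts and the Limits of Echo Chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partisan players divide limited attention between biased primary sources and one another, and news is reshared for an open-ended number of rounds. We determine the large-population outcome of every pure-strategy equilibrium, however asymmetric. The outcome is unique and it is random: with a probability given in closed form, the news reaches almost nobody. Peers nevertheless keep a value that does not vanish, which is not so in the two-round model of Hu, Li, and Tan. As a result, a large population need not produce echo chambers. Below a sharp threshold of partisanship, everyone may rely on the same biased source. For an explicit set of parameters there are also equilibria in which opponents follow one another, however partisan they are, and we compute their homophily. Three rounds already overturn the large-population echo-chamber theorem.
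\end{abstract}

\section{Introduction}

News goes viral when those who hear it pass it on and their audiences do the same, generation after generation. Online, such chains can be more than a hundred steps long \cite{LK}. Cheap resharing is a defining feature of the platforms on which echo chambers are most feared. This paper asks what rationally inattentive people learn, and whom they listen to, when news can go viral.

Our starting point is Hu, Li, and Tan \cite{HLT} (henceforth HLT), who embed the attention problem of Che and Mierendorff \cite{CM} in a network game. Each player spreads a bandwidth $\tau$ over two biased primary sources and the other players, whose visibility is $\lambda$. News travels for two rounds, from a source to its audience and from there to their followers. HLT prove that an echo-chamber equilibrium (ECE) is the unique equilibrium if preferences are strongly partisan, if attention is scarce, or if the population is large. The last result holds because peers become worthless in a large population. A player then misses the news with probability $e^{-\tau}$, just as he would alone.

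With two rounds, the paths leading to a player are disjoint, and his chance of missing the news is a product. With more rounds it is a percolation probability on a random graph in which every link is chosen strategically. We analyze this game. We keep HLT's preferences, sources, and attention technology, and we let resharing either continue indefinitely or stop at an unpredictable time.

Theorem \ref{thm1} determines the outcome of all pure-strategy equilibria. Let $q>0$ solve $q=1-e^{-\lambda\tau q}$. In any large camp of players who seek the same news, the news reaches either a fraction $q$ of them or almost none. We call the second event a \emph{blackout}. The odds of a blackout tend to
\[
(1-q)(\lambda q-1),
\]
and the odds that a typical member misses the news tend to $\lambda(1-q)$. No symmetry, density, or absence of hubs is assumed of the equilibrium network. The law of large numbers fails for an economic reason. If news spread reliably, peers would be better than the primary source and nobody would consult it. Blackouts must be frequent enough to make the source worth reading as insurance.

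Theorems \ref{thm2} and \ref{thm3} return to echo chambers. An ECE combines two behaviors: players read only their own-biased source, and they follow only like-minded peers. Viral news separates the two. The first holds in every pure-strategy equilibrium of a large society when partisanship exceeds an explicit threshold. Below the threshold, one side's source can capture the entire population. The second can fail however strong partisanship is. A player who follows his opponents relays the news they want, which gives them a reason to follow him. We find when this is self-sustaining and compute the resulting share of cross-cutting attention.

Section \ref{sec_ext} contains three extensions. Blackouts persist in asymmetric societies. An arbitrarily small mandate to read primary sources removes them and brings echo chambers close to the first best. Finally, any known depth of three or more rounds admits equilibria in which a fixed number of influencers attract all peer attention. Thus HLT's large-population theorem holds at a known depth only when that depth is two.

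\section{Model}

\subsection{Setup}

The model is HLT's except for the number of rounds. The state $\omega\in\{-1,+1\}$ is drawn uniformly. Each player $i$ in a finite set $I$ has a \emph{default} $t_i\in\{-1,+1\}$, also called his type, and must guess the state. A correct guess costs nothing. A wrong guess costs $\beta_i\in(0,1)$ if it is his default and $1$ otherwise. We write $I_+$ and $I_-$ for the players of each type.

For each $d\in\{-1,+1\}$ there is a \emph{$d$-biased} primary source. It announces the state when $\omega=-d$ and says nothing when $\omega=d$. A player's \emph{own-biased} source is the $t_i$-biased one. Each source or player $c$ has a \emph{visibility} $\lambda_c>0$, equal to one for the primary sources. Play has three stages.
\begin{enumerate}
\item Each player $i$ assigns attention $a_i^c\ge0$ to the primary sources and the other players, subject to $\sum_c a_i^c\le\tau_i$. The number $\tau_i>0$ is his \emph{bandwidth}.
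\item Each link $c\to i$ is independently \emph{open} with probability $1-\exp(-\lambda_c a_i^c)$. A \emph{depth} $\kappa\in\{2,3,\dots,\infty\}$ is drawn independently of everything else. A player hears the announcement if an open path of at most $\kappa$ links leads to him from the source that made it.
\item Players make their guesses.
\end{enumerate}
Players know the distribution of $\kappa$ but do not observe its realization. HLT's game is the case $\kappa\equiv2$. The distribution will matter mainly through
\[
\eta=\max_{k<\infty}\Prb(\kappa=k),
\]
which measures how well players can predict the last round. We study pure-strategy perfect Bayesian equilibria (PSPBE) throughout.

\subsection{Illustrative examples}

\begin{example}[Unrestricted resharing]
Parents forward a medical finding through online groups until it reaches nobody new. Here $\kappa\equiv\infty$ and $\eta=0$.
\end{example}

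\begin{example}[News cycle]
Voters reshare a story about a candidate. After each round from the second onward, another story displaces it with probability $\delta$. Here $\eta=\delta$. Our limits allow $\delta$ to vanish at any rate relative to the population.
\end{example}

\begin{example}[Forwarding cap]
A platform blocks a message after $K$ rounds. Here $\kappa\equiv K$ and $\eta=1$. Section \ref{sec_finite} treats this case.
\end{example}

\section{Preliminaries}

\subsection{Individual player's problem}

An announcement reveals the state, so a strategy amounts to an attention allocation and an \emph{intended decision} $d_i$ to be taken after silence. A player who intends $d$ errs exactly when $\omega=-d$ and he misses the message of the $d$-biased source.

Fix $d$ and condition on $\omega=-d$. Let $x_i$ be $i$'s attention to the $d$-biased source. Let $R_k$ be the set of players within $k$ open links of that source, with the convention $\infty-1=\infty$. For any random variable $F$, let $F^{-i}$ be its value after all links into $i$ are closed. Player $i$'s \emph{exposure} is
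\[
Z_i=x_i+\sum_{j\ne i}\lambda_j a_i^j\,\ind\{j\in R^{-i}_{\kappa-1}\}.
\]
Given $\kappa$ and all links not entering $i$, he misses the message with probability $e^{-Z_i}$. His \emph{disruption probability} is therefore
\[
D_i^d=\Prb(i\notin R_\kappa)=\E e^{-Z_i}.
\]
We drop the superscript when $d$ is clear. The expected loss is $\frac12\beta_iD_i^{d}$ if $d=t_i$ and $\frac12D_i^{d}$ otherwise.

Call a profile \emph{consistent} if each player's allocation minimizes $D_i^{d_i}$. A PSPBE is a consistent profile in which nobody gains by switching his intended decision and reoptimizing. Full attention to a primary source is always feasible, so $D_i^{d_i}\le e^{-\tau_i}$ in a consistent profile.

\subsection{Concepts and notation}

\begin{defn}
The \emph{camp} $S_d$ is the set of players who intend $d$. A PSPBE is \emph{partisan} if $d_i=t_i$ for all $i$, and \emph{one-sided} if one camp contains everybody. A partisan PSPBE is an \emph{ECE} if no player attends to a player of the other type, and it is \emph{integrated} otherwise.
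\end{defn}

\begin{defn}
A society is \emph{symmetric} if $|I_+|=|I_-|=N$ and all players have the same $(\beta,\tau,\lambda)$. A partisan profile is \emph{fully symmetric with homophily $h\in[-1,1]$} if every player gives the same amount $x$ to his own-biased source, spreads $(\tau-x)(1+h)/2$ evenly over the other players of his type, and spreads $(\tau-x)(1-h)/2$ evenly over the opposite type.
\end{defn}

Society is symmetric unless stated otherwise, and $(\beta,\tau,\lambda)$ is held fixed in limits. Like HLT, we assume that a peer who reads the source full time is worth following:
\begin{equation}\label{maintained}
\lambda(1-e^{-\tau})>1.
\end{equation}
Equivalently, $\lambda>1$ and $\tau>\phi(\lambda)=\log\frac{\lambda}{\lambda-1}$. Put $\mu=\lambda\tau>1$, let $q$ be the positive root of $q=1-e^{-\mu q}$, and define
\[
\nu=\mu(1-q),\qquad p^*=\frac{(1-q)(\lambda q-1)}{q\,[1+\lambda(1-q)]},\qquad D^*=\frac{\lambda(1-q)}{1+\lambda(1-q)}.
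\]

\begin{obs}\label{obs1}
We have $\lambda q>1$, $\nu<1$, $\frac{p^*}{1-p^*}=(1-q)(\lambda q-1)$, and
\[
1-q<D^*=p^*+(1-p^*)(1-q)<e^{-\tau}.
\]
\end{obs}

To see this, note that the concave map $s\mapsto1-e^{-\mu s}$ lies above the diagonal at $s=1/\lambda$ by \eqref{maintained}, and that $\nu$ is its slope at $q$. The identities are algebra. Finally, $1/D^*=(1-\frac1{\lambda q})e^{0}+\frac1{\lambda q}e^{\lambda q\tau}>e^\tau$ by strict convexity.

\section{Results}

\subsection{Preliminary lemmas}

The first two lemmas hold in any society, symmetric or not. Fix $d$, and write $\xi_j=\ind\{j\in R_{\kappa-1}\}$ and $u_i=\ind\{i\notin R_\kappa\}$.

\begin{lem}\label{lem1}
An allocation minimizes $D_i^d$ if and only if it uses all bandwidth, ignores the $(-d)$-biased source, and admits a number $\gamma_i\ge1$, with $\gamma_i=1$ if $x_i>0$, such that
\[
\lambda_j\E[u_i\xi_j]\le\gamma_iD_i\quad\text{for all }j\ne i,\qquad\text{with equality if }a_i^j>0.
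\]
\end{lem}

A peer is thus valued by the chance that he has the news \emph{when the player does not}. The lemma does not say that camps are closed. With more than two rounds, a member of the opposite camp may carry the message second-hand.

Our main tool is a fictitious \emph{outsider}. He has bandwidth $\tau$, may attend to the $d$-biased source and to every player, and is followed by nobody. An allocation $(x,(a^j)_{j\in I})$ gives him the exposure $x+\sum_j\lambda_ja^j\xi_j$. Let $Z$ be his exposure under an optimal allocation, and put $D_o=\E e^{-Z}$ and $Q=1-e^{-Z}$. Let $\bar\mu$ be an upper bound on all feasible exposures. In a symmetric society we take $\bar\mu=\mu$.

\begin{lem}\label{lem2}
Consider a consistent profile and a set $J\subseteq S_d$ of $n$ players with bandwidth $\tau$ and visibility $\lambda$. Let $\hat Q=\frac1n\sum_{j\in J}\xi_j$. There is a constant $C$, depending only on $\bar\mu$, such that:
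\begin{enumerate}[(i)]
\item $D_j^d\ge D_o$ for every player $j\in I$ with bandwidth at most $\tau$, whatever allocation he uses.
\item $\sum_{j\in J}(D_j-D_o)^2\le e^{\bar\mu}$ and $\frac1n\sum_{j\in J}\E|e^{-Z_j}-e^{-Z}|\le Cn^{-1/4}$.
\item Both $\hat Q$ and the share of $J$ that is finally informed are within $Cn^{-1/4}+\eta$ of $Q$ in $L^1$.
\end{enumerate}
\end{lem}

The single random variable $Z$ therefore summarizes an arbitrary equilibrium network. The last lemma supplies a building block for equilibria.

\begin{lem}\label{lem3}
For every depth distribution, a population of $n\ge2$ players with common $(\tau,\lambda)$ who all intend $d$ has a consistent profile in which each gives the same $x>0$ to the $d$-biased source and spreads $\tau-x$ evenly over the others.
\end{lem}

\subsection{Blackouts}

\begin{thm}\label{thm1}
Take any sequence of symmetric societies with $\eta\to0$. Take any PSPBEs of them, or more generally any consistent profiles, in which $|S_d|\to\infty$. In state $-d$:
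\begin{enumerate}[(i)]
\item The share of $S_d$ that receives the message converges in distribution to a variable that equals $0$ with probability $p^*$ and $q$ with probability $1-p^*$.
\item For every $\epsilon>0$, eventually all players have $D_i^d\ge D^*-\epsilon$, and the number of members of $S_d$ with $D_i^d>D^*+\epsilon$ stays bounded.
\item The average attention that members of $S_d$ pay to the primary source tends to zero.
\end{enumerate}
\end{thm}

The constants come from one indifference condition. Suppose a player follows peers only. He stays uninformed in a blackout, where peers are useless. He also stays uninformed, with probability $1-q$, when the news goes viral, and there a unit of peer attention is worth $\lambda q$. A unit spent on the source is worth $1$ in both events. If blackouts have probability $p$, he is indifferent at the margin when
\[
p+(1-p)(1-q)=(1-p)(1-q)\lambda q,
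\]
that is, when $p=p^*$. For $\lambda=2$ and $\tau=1$, about $11\%$ of announcements end in a blackout. A member misses the news with probability $0.29$, against $0.37$ in HLT's large-population limit.

The formulas do not depend on the depth distribution. If stories tend to die before they can reach a large population, players read the source more, just enough to hold the blackout probability at $p^*$.

\subsection{Echo-chamber formation}

Since $D^*<e^{-\tau}$, belonging to a large camp has lasting value, and this value can outweigh partisanship. Define
\[
\beta^*=e^\tau D^*\in(0,1).
\]

\begin{thm}\label{thm2}
Fix $(\beta,\tau,\lambda)$. There are $N_0$ and $\eta_0>0$ such that, whenever $N\ge N_0$ and $\eta\le\eta_0$:
\begin{enumerate}[(i)]
\item an ECE exists;
\item if $\beta<\beta^*$, every PSPBE is partisan;
\item if $\beta>\beta^*$, a one-sided PSPBE exists.
\end{enumerate}
\end{thm}

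In a one-sided equilibrium, half of society reads a source biased against its default, or relies on those who do, and abandons its default after silence. HLT exclude this in large societies for every $\beta<1$. With viral news it is excluded only up to $\beta^*$, which is about $0.79$ in the example above.

A partisan equilibrium need not be an ECE. To see which networks are possible, let $X^*=-(\log p^*)/q$ and
\[
\Gamma(h)=(1-h\nu)^2+\lambda(1-q)X^*(1-h\nu)+(\lambda q-1)(1-q)^2X^*-1.
\]
The function $\Gamma$ is strictly decreasing on $[-1,1]$, and $\Gamma(0)>0$. If $\Gamma(1)<0$, it has a unique root $h^*\in(0,1)$.

\begin{thm}\label{thm3}
Let $\kappa\equiv\infty$.
\begin{enumerate}[(i)]
\item If $\Gamma(1)<0$, then for every $\beta\in(0,1)$ and all large $N$ there is a fully symmetric integrated PSPBE, and its homophily tends to $h^*$ as $N\to\infty$.
\item Along any sequence of fully symmetric partisan PSPBEs with $N\to\infty$, the homophily has no limit point other than $1$ and, when $\Gamma(1)<0$, $h^*$.
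\item If $\lambda<2$, then $\Gamma(1)<0$ for all large $\tau$, and $h^*\to\lambda/2$ as $\tau\to\infty$.
\end{enumerate}
\end{thm}

In an integrated network both messages spread through both types. Each player gives only about $X^*/N$ to a primary source, so a like-minded peer is better informed than an opponent only by an amount of order $1/N$. Concentrating attention on one's own type creates redundancy of the same order. The function $\Gamma$ compares these two effects.

Lowering $\beta$ preserves any partisan equilibrium. So, when $\Gamma(1)<0$ and $N$ is large, the ECE fails to be unique even as $\beta\downarrow0$. By Theorem \ref{thm1}, the integrated equilibrium and the ECE give asymptotically the same payoffs. Segregation is then a convention, and rational inattention alone does not force it.

\subsection{Comparative statics and empirical implications}

Of HLT's three forces toward echo chambers, scarce attention is the one that survives. As $\tau\downarrow\phi(\lambda)$ we have $q\to1/\lambda$ and $p^*\to0$, so $\beta^*\to1$ and $\Gamma(1)\to\infty$. Abundant attention works the other way. As $\tau\to\infty$ we have $\beta^*\sim\lambda e^{-(\lambda-1)\tau}\to0$. If moreover $\lambda<2$, the cross-cutting share $(1-h^*)/2$ of the integrated equilibrium tends to $(2-\lambda)/4$.

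The results have two observable implications. First, equally important stories should have bimodal reach, and the chance of failure should not vanish as the audience grows. Second, readers with partisan diets of primary sources may keep a sizable minority of cross-cutting ties. Such ties are documented on Facebook in \cite{BMA}.

\subsection{Proof sketch for Theorem \ref{thm1}}

The difficulty is that an equilibrium might route news through hubs or layers, and so produce an informed share with an arbitrary distribution. We avoid describing the network. Suppose the outsider gives $x$ to the source and $y=\tau-x$ to peers, and let
\[
f(z)=z-x-\lambda y(1-e^{-z}).
\]
By Lemma \ref{lem2}(iii), $f(Z)$ is approximately the excess exposure he gets from his chosen peers over an even spread across the camp.

No player is better informed than the outsider, so $\E f(Z)\le0$. He prefers his peers to the even spread, so $\E[e^{-Z}f(Z)]\ge-o(1)$. His peers must therefore do relatively well when $Z$ is low. But $f$ is convex with $f(0)\le0$, so they can do relatively well only when $Z$ is high. Hence $f(Z)=0$ in the limit. This forces $x=0$ and $Z\in\{0,\mu q\}$. The outsider's first-order condition then bounds the blackout probability from above. The first-order condition of any one player who reads the source bounds it from below.

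\section{Extensions}\label{sec_ext}

\subsection{Asymmetric society}

Let society consist of a fixed finite set of groups $g$, with characteristics $(\tau_g,\lambda_g)$. Types and the $\beta_i$ are arbitrary. Assume that some group satisfies \eqref{maintained}, and write $q_g$ and $p_g^*$ for the constants computed at $(\tau_g,\lambda_g)$.

\begin{prop}\label{prop1}
Take PSPBEs with $\eta\to0$ in which every group has a diverging number of members in $S_d$. Every subsequence has a further subsequence and a group $g$ for which the informed share of $g\cap S_d$ converges in distribution to $0$ with some probability $p\in(0,p_g^*]$ and to $q_g$ otherwise. If one group has both the largest bandwidth and the largest visibility, then it can be taken as $g$, and $p=p_g^*$.
\end{prop}

\subsection{Efficient attention allocation}

A \emph{floor} $\epsilon\in(0,\tau)$ requires each player to give at least $\epsilon$ to primary sources of his choice. Let $z_\epsilon$ be the positive root of $z=\epsilon+\lambda(\tau-\epsilon)(1-e^{-z})$. Then $e^{-z_\epsilon}\to1-q$ as $\epsilon\downarrow0$.

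\begin{prop}\label{prop2}
\begin{enumerate}[(i)]
\item For every $N$, depth distribution, and profile, $D_i^d\ge1-q$ for all $i$ and $d$.
\item Under a floor $\epsilon$, an ECE exists for large $N$. As $N\to\infty$ and $\eta\to0$, the loss per capita in any partisan PSPBE tends to $\frac12\beta e^{-z_\epsilon}$.
\item Without a floor, for every $N$ and depth distribution, any player who reads a primary source in a PSPBE has disruption probability at least $D^*$.
\end{enumerate}
\end{prop}

By (i) and (ii), the first-best loss per capita tends to $\frac12\beta(1-q)$. Partisan equilibria without a floor exceed it by the factor $\lambda/[1+\lambda(1-q)]$. The entire gap is due to blackouts, and a small floor removes almost all of it. Part (iii) is an exact bound. It shows that in fully symmetric equilibria, where everyone reads a source, no forwarding cap improves on the limit attained by unrestricted resharing.

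\subsection{Known finite depth}\label{sec_finite}

Theorem \ref{thm1} does not cover a commonly known last round, and we do not classify all equilibria in that case. One extra round is nonetheless enough to break the uniqueness of echo chambers.

\begin{thm}\label{thm4}
Let $\kappa\equiv K$ with $3\le K<\infty$. For every sufficiently large $m$ there is $\beta_m<1$ with the following property. For all $\beta\ge\beta_m$ and all $N\ge m/2$, there is a one-sided PSPBE in which $m$ players receive all peer attention. Everyone else pays strictly less attention to the primary source than they do.
\end{thm}

A member of this core cannot benefit from news that passes through himself, whereas a peripheral player can. The peripheral player therefore relies more on peers. He hears the news too late to be worth following, so the core need not grow with $N$ and its value is never diluted. This cannot happen with two rounds, because the news a player hears from peers then never passes through a third player.

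\section{Related literature}

\paragraph{Rational inattention.} The game, the notion of an ECE, and the comparison with one-sided attention are due to HLT \cite{HLT}, building on \cite{CM}. Lemma \ref{lem1} extends their first-order conditions. The multi-period extension in HLT has two players, so it involves no long chains. Their finding that peers lose all value in a large population parallels the paradoxes of Grossman and Stiglitz \cite{GS} and Rogers \cite{Rog}. Here the tension between free riding and information acquisition is resolved by endogenous aggregate risk. This recalls the volunteer's dilemma \cite{Die}, although our risk arises under pure strategies and with an endogenous network.

\paragraph{Social network.} Bala and Goyal \cite{BG} study the formation of unreliable links. Galeotti and Goyal \cite{GG} derive the law of the few from costly discrete links, and \cite{ACHR} is a recent account of core--periphery equilibria. Diffusion games on exogenous random graphs are studied in \cite{Sad,MP}. Aldous \cite{Ald} analyzes symmetric equilibria in calling rates when news is seeded exogenously. Closest in spirit are Dasaratha \cite{Das} and Elliott, Golub, and Leduc \cite{EGL}, where agents choose overall link intensities and equilibrium can place the network at a percolation threshold. Our players choose each link separately. The network is strictly supercritical, and it is the seeding that adjusts. In Jackson, Malladi, and McAdams \cite{JMM}, capping depth helps because messages mutate. Proposition \ref{prop2}(iii) concerns messages that do not.

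\paragraph{Methods.} Inequality \eqref{bessel} below is a version of the level-one influence bound for Boolean functions \cite{OD}. Appendix \ref{appB} uses Sellke's construction \cite{Sel} and standard ideas on giant components \cite{BJR}. Gaussian fluctuations of multitype epidemics are known \cite{BC}. We need convergence of moments, which we prove directly.

\appendix

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\paragraph{Proof of Lemma \ref{lem1}.}
The function $\E e^{-Z_i}$ is convex in $i$'s allocation. Its derivative in $x_i$ is $-D_i<0$, and it does not depend on attention to the other source. On the event $u_i=1$ we have $R^{-i}_{\kappa-1}=R_{\kappa-1}$, so its derivative in $a_i^j$ is $-\lambda_j\E[u_i\xi_j]$. The stated conditions are the Karush--Kuhn--Tucker conditions with multiplier $\gamma_iD_i$. \qed

\medskip
We often use the following form of optimality. If $Z$ is an optimal exposure and $Z'$ is another feasible exposure for the same player, then
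\begin{equation}\label{foc}
\E[e^{-Z}(Z'-Z)]\le0.
\end{equation}

\paragraph{Proof of Lemma \ref{lem2}.}
Part (i) holds because the outsider can copy $j$'s allocation and $R^{-j}_{\kappa-1}\subseteq R_{\kappa-1}$.

For the rest, we first show that every $[0,1]$-valued function $F$ of $\kappa$ and the links satisfies
\begin{equation}\label{bessel}
\sum_{j\in I}\big(\E F^{-j}-\E F\big)^2\le e^{\bar\mu}.
\end{equation}
Let $E_j$ be the event that all links into $j$ are closed. These events are independent, and $\Prb(E_j)\ge e^{-\bar\mu}$. The variable $F^{-j}$ is independent of $E_j$ and equals $F$ on $E_j$. Hence $\Cov(F,\ind_{E_j})=\Prb(E_j)(\E F^{-j}-\E F)$. Since $\Var\ind_{E_j}\le\Prb(E_j)$, Bessel's inequality gives $\sum_j\Prb(E_j)(\E F^{-j}-\E F)^2\le\Var F\le1$. This proves \eqref{bessel}.

(ii) Let $\delta_j=\E[e^{-Z^{-j}}-e^{-Z}]$. The integrand is nonnegative, and $\sum_j\delta_j^2\le e^{\bar\mu}$ by \eqref{bessel}. A player $j\in J$ obtains the exposure $Z^{-j}$ by copying the outsider and leaving idle the attention meant for himself. So $0\le D_j-D_o\le\delta_j$, which gives the first claim. By \eqref{foc} and the strong convexity of $e^{-z}$ on $[0,\bar\mu]$,
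\[
\tfrac12e^{-\bar\mu}\,\E(Z^{-j}-Z_j)^2\le\E e^{-Z^{-j}}-D_j\le\delta_j.
\]
Thus $\E|e^{-Z_j}-e^{-Z}|\le(2e^{\bar\mu}\delta_j)^{1/2}+\delta_j$. Averaging over $J$ and applying Jensen's inequality gives the second claim.

(iii) Put $M_j=u_j-e^{-Z_j}$. It has mean zero given $\kappa$ and the links not entering $j$. So, for $l\ne j$,
\[
\E[M_jM_l]=\E[M_j(M_l-M_l^{-j})]\le\E[u_l^{-j}-u_l]+\E[e^{-Z_l^{-j}}-e^{-Z_l}]=2\,\E[u_l^{-j}-u_l].
\]
By \eqref{bessel} with $F=u_l$ and the Cauchy--Schwarz inequality, the sum of the right side over $j\in J$ is at most $2(ne^{\bar\mu})^{1/2}$. Therefore
\[
\E\Big(\frac1n\sum_{j\in J}M_j\Big)^2\le\frac1n+2\Big(\frac{e^{\bar\mu}}{n}\Big)^{1/2}.
\]
With (ii), this puts the final informed share within $Cn^{-1/4}$ of $Q$. Finally, $\xi_j\ne1-u_j$ only if $\kappa$ is finite and equals $j$'s distance from the source. As $\kappa$ is independent of the links, this has probability at most $\eta$. \qed

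\paragraph{Proof of Lemma \ref{lem3}.}
Suppose the others give $x$ to the source and spread the rest evenly. Player $i$'s objective is convex and invariant under permutations of his peers, so some minimizer also spreads peer attention evenly. The source attentions of such minimizers form a nonempty compact interval that is upper hemicontinuous in $x$. Kakutani's theorem gives a fixed point. It is not $x=0$, which would give $D_i=1>e^{-\tau}$. \qed

\paragraph{Proof of Theorem \ref{thm1}.}
Apply Lemma \ref{lem2} with $J=S_d$. Part (i) of the lemma, the bound $D_o\le e^{-\tau}$, and \eqref{maintained} give
\begin{equation}\label{leading}
\lambda_j\E\xi_j\le\lambda(1-D_o)\ \text{ for all }j\in I,\qquad\liminf\lambda(1-D_o)>1.
\end{equation}
Let $x$ be the outsider's source attention and $y=\tau-x$. Pass to a subsequence along which $x\to x_\infty$ and $Z$ converges in distribution to some $Z_\infty$. It suffices to identify every such limit.

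\emph{Step 1: a fixed-point equation.} Let $f(z)=z-x-\lambda y(1-e^{-z})$. By \eqref{leading}, $\E Z\le x+\lambda y(1-D_o)$, which says that $\E f(Z)\le0$. The outsider could keep $x$ and spread $y$ evenly over $J$, for an exposure of $x+\lambda y\hat Q$. By \eqref{foc} and Lemma \ref{lem2}(iii),
\[
\E[e^{-Z}f(Z)]\ge-\lambda\tau\,\E|\hat Q-Q|\to0.
\]
Let $f_\infty$ be $f$ with $x=x_\infty$. Then $\E f_\infty(Z_\infty)\le0\le\E[e^{-Z_\infty}f_\infty(Z_\infty)]$. The function $f_\infty$ is convex, satisfies $f_\infty(0)\le0$, and tends to infinity. If $\bar z$ is its largest root, then $f_\infty\le0$ on $[0,\bar z]$ and $f_\infty>0$ beyond $\bar z$. The random variable
\[
(e^{-\bar z}-e^{-Z_\infty})\,f_\infty(Z_\infty)
\]
is therefore nonnegative, and it has nonpositive mean. It vanishes almost surely, so $f_\infty(Z_\infty)=0$ almost surely.

\emph{Step 2: two outcomes.} Suppose $x_\infty>0$. Then $f_\infty$ has only one nonnegative root, so $Z_\infty=\bar z$. Since $x>0$ eventually, the outsider can move attention from the source to an even spread over $J$. Optimality requires $\lambda\E[e^{-Z}\hat Q]\le\E e^{-Z}$. In the limit this reads $\lambda(1-e^{-\bar z})\le1$, which contradicts \eqref{leading}.

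Hence $x_\infty=0$ and $Z_\infty\in\{0,\mu q\}$. Let $p=\Prb(Z_\infty=0)$. Then $Q$ converges in distribution to $0$ with probability $p$ and to $q$ otherwise, and $D_o\to p+(1-p)(1-q)$.

\emph{Step 3: the blackout probability.} Apply \eqref{foc} with $Z'=\tau$. In the limit, $p\tau+(1-p)(1-q)(\tau-\mu q)\le0$. That is,
\begin{equation}\label{upper}
p\le(1-p)(1-q)(\lambda q-1).
\end{equation}
For the reverse inequality, note that some player $i$ has $x_i>0$, since otherwise members of $S_d$ would have disruption probability one. By Lemma \ref{lem1}, this player belongs to $S_d$ and has $\gamma_i=1$. Averaging his first-order conditions over $J$, and using $u_i\xi_i=0$, gives $\lambda\E[u_i\hat Q]\le D_i$. Therefore
\begin{equation}\label{lower}
D_i\,(q-1/\lambda)\le\E[u_i(q-\hat Q)]\le\E|q-\hat Q|\to pq.
\end{equation}
Since $D_i\ge D_o$, we get $[p+(1-p)(1-q)](q-1/\lambda)\le pq$. This rearranges to the reverse of \eqref{upper}. So $p=p^*$ and $D_o\to D^*$.

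\emph{Step 4: conclusion.} Part (i) follows from Lemma \ref{lem2}(iii), and part (ii) from Lemma \ref{lem2}(i) and (ii). For part (iii), $Z_j\ge x_j$ gives $\E|e^{-Z_j}-e^{-Z}|\ge\E(e^{-Z}-e^{-x_j})^+$. The right side equals $\E(e^{-Z_\infty}-e^{-x_j})^++o(1)\ge p^*(1-e^{-x_j})+o(1)$, uniformly in $j$. By Lemma \ref{lem2}(ii), the average of $1-e^{-x_j}$ over $S_d$ tends to zero, and so does the average of $x_j$. \qed

\paragraph{Proof of Theorem \ref{thm2}.}
(i) We show more generally that \emph{every consistent, fully symmetric partisan profile is a PSPBE once $N$ is large}. In such a profile $D_o$ is the same for both messages, and $D_o\ge e^{-\mu}$. By symmetry and Lemma \ref{lem2}(ii), $D_i\le D_o+(e^\mu/N)^{1/2}$. So $\beta D_i\le D_o$ for large $N$. By Lemma \ref{lem2}(i), switching the intended decision yields a disruption probability of at least $D_o$, and is therefore unprofitable.

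Now let each type play a copy of the profile in Lemma \ref{lem3}, with $n=N$ and its own-biased source. Opposite-type players never carry the message a player seeks, so this profile is consistent. It is an ECE for large $N$.

(ii) Suppose there are non-partisan PSPBEs along a sequence with $N\to\infty$ and $\eta\to0$. A player $i\in S_d$ with $t_i\ne d$ could intend his default and read his own-biased source alone. He therefore has $D_i^d\le\beta e^{-\tau}<D^*$. By Theorem \ref{thm1}(ii), the size of any camp containing such a player stays bounded. So along a subsequence some $S_d$ is bounded. But then $|S_{-d}|\to\infty$ and $S_{-d}$ contains players of type $d$, a contradiction.

(iii) Let all $2N$ players intend $d$ and use the profile in Lemma \ref{lem3}. By Theorem \ref{thm1}(ii) and symmetry, $D_i\to D^*<\beta e^{-\tau}$. Nobody reads the other source, so a player who switches his decision has disruption probability at least $e^{-\tau}$. Neither type gains from switching. \qed

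\section{Proof of Theorem \ref{thm3}}\label{appB}

Consider fully symmetric partisan profiles with $x=X_N/N$ and homophily $h_N$. Suppose $x\to0$ and $h_N\to h\in[-1,1)$. We follow the message sought by $A=I_+$, and write $B=I_-$ and $R=R_\infty$. For $S\subseteq I$, let $\sigma(S)=|S\cap A|-|S\cap B|$.

The link from $v$ to $w$ has intensity $(\mu_N+\theta_Nt_vt_w)/(2N)$, where $\mu_N\to\mu$ and $\theta_N\to h\mu$. This is symmetric in $v$ and $w$. When we explore outward from the source, each pair is examined in at most one direction. We may therefore replace the links by an undirected random graph with the same probabilities. Each member of $A$ is independently a \emph{seed} with probability $1-e^{-x}$, and $R$ is the union of the components that contain a seed.

Call a component \emph{small} if it has at most $L=\lceil\log^2N\rceil$ vertices. Let $G$ be the union of the other components, and put $g_A=|G\cap A|/N$, $g_B=|G\cap B|/N$, and $Y=\sigma(G)$. Let $C(v)$ be the component of $v$.

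\paragraph{Step 1. Component structure.} We claim the following, for constants $c,C>0$.
\begin{enumerate}[(a)]
\item $\Prb(|C(v)|=k)\le Ce^{-ck}$ for $k\le L$.
\item For each $\epsilon>0$, outside an event of probability $O(N^{-3})$, either $G$ is empty, or it is a single component and $|g_A-q|,|g_B-q|\le\epsilon$.
\item $\Prb(C(v)\text{ small})\to1-q$, and $\chi_N:=\E[t_v\sigma(C(v));\,C(v)\text{ small}]\to\chi:=\dfrac{1-q}{1-h\nu}$.
\end{enumerate}

Give each vertex other than $v$ an independent standard exponential threshold. Grow $C(v)$ by adding a vertex whenever its total intensity to the current set exceeds its threshold. Suppose $C(v)$ ends with $a$ vertices in $A$ and $b$ in $B$. Then $a-\ind\{v\in A\}$ and $b-\ind\{v\in B\}$ are the numbers of thresholds in $A$ and in $B$ that lie below the final intensities. For fixed $(a,b)$ these counts are binomial, with means $N\Psi(a/N,b/N)+o(a+b)$, where
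\[
\Psi(s,t)=\Big(1-e^{-\frac\mu2[(1+h)s+(1-h)t]},\ 1-e^{-\frac\mu2[(1-h)s+(1+h)t]}\Big).
\]
A nonzero fixed point of $\Psi$ has two positive coordinates, because $h<1$. Its larger coordinate is at most $q$ and its smaller coordinate is at least $q$, so it is $(q,q)$. Near the origin, $\Psi$ multiplies $s+t$ by $\mu+o(1)$, and $\mu>1$. Hence $\|\Psi(s,t)-(s,t)\|_1\ge c(s+t)$ outside an $\epsilon$-neighborhood of $(q,q)$. By Chernoff's bound, each such composition $(a,b)$ has probability at most $Ce^{-c(a+b)}$.

Summing over compositions gives (a) and the size claim in (b). After one large component is removed, the remaining expected degrees are at most $\mu(1-q+\epsilon)+o(1)$. This is below one for small $\epsilon$, since $\nu<1$. Comparison with a subcritical branching process then excludes a second large component, except with probability $O(N^2e^{-cL})$. This proves (b).

For each fixed size, the composition of $C(v)$ converges in law to that of a branching process with Poisson$(\mu)$ offspring, in which each child keeps its parent's type with probability $(1+h)/2$. This process dies out with probability $1-q$. Conditioned on dying out, it has Poisson$(\nu)$ offspring and the same rule for types. Generation $k$ then has expected signed size $(h\nu)^k$ times the sign of the root. The tail bound (a) lets us sum over sizes, which gives (c).

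Together, (b) and (c) imply that $g_A,g_B\to q$ in probability.

\paragraph{Step 2. The imbalance of the large component.} We show that
\begin{equation}\label{variance}
\frac{\E Y^2}{2N}\to\frac{q(1-q)}{(1-h\nu)^2}.
\end{equation}
Since $\sigma(I)=0$, the sum of $\sigma(S)$ over small components $S$ equals $-Y$. Let $P_S$ be the probability that $S$ is a component. It depends only on the composition of $S$. All sums below run over sets of size at most $L$, and we abbreviate $\sigma=\sigma(S)$ and $\sigma'=\sigma(S')$.

Two disjoint sets $S$ and $S'$ are both components with probability
\[
P_SP_{S'}\exp\Big(\frac{\mu_N|S||S'|+\theta_N\sigma\sigma'}{2N}\Big),
\]
because $P_SP_{S'}$ counts the absence of edges between them twice. Among pairs with given compositions, the fraction that are disjoint is $1-(|S||S'|+\sigma\sigma')/(2N)+O(L^4/N^2)$. Hence
\[
\E Y^2=\sum_SP_S\sigma^2+\sum_{S,S'}P_SP_{S'}\sigma\sigma'\Big[1+\frac{(\mu_N-1)|S||S'|+(\theta_N-1)\sigma\sigma'}{2N}+O\Big(\frac{L^4}{N^2}\Big)\Big].
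\]
The law of the graph is invariant under exchanging $A$ and $B$, so $\sum P_S\sigma=\sum P_S|S|\sigma=0$. Also $\sum P_S|\sigma|\le2N$ and $\sum P_S\sigma^2=2N\chi_N$. Thus $\E Y^2/(2N)\to\chi+(h\mu-1)\chi^2$, which equals the right side of \eqref{variance}.

\paragraph{Step 3. The value of each kind of peer.} Suppose now that $X_N\to X\in(0,\infty)$. Put $p=e^{-Xq}$ and $D=1-(1-p)q$. Let $T$ be the event that $G$ contains a seed, and let $R_0$ be the union of the seeded small components. Given the graph, $T$ and $R_0$ are independent, and $T$ has probability $1-e^{-X_Ng_A}$.

The number of seeds is independent of the graph and has a bounded second moment. So (a) gives $\E|R_0|^2=O(1)$. Moreover,
\[
\E\sigma(R_0)=\sum_SP_S\,\sigma(S)\big(1-e^{-x|S\cap A|}\big)=xN\chi_N+O(L^2/N)\to X\chi.
\]
Outside the exceptional event in (b), which is negligible in what follows,
\[
r:=\frac{|R\cap A|}{N}=\ind_Tg_A+\frac{|R_0\cap A|}{N},\qquad\sigma(R)=\ind_TY+\sigma(R_0).
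\]
In particular, $r$ tends in distribution to $0$ with probability $p$ and to $q$ otherwise.

For distinct $i,j\in A$ and for $l\in B$, let $\Pi=\Prb(j\in R,\,i\notin R)$ and $\Pi'=\Prb(l\in R,\,i\notin R)$. By exchangeability, $\Pi=\frac N{N-1}\E[r(1-r)]$ and $\Pi'=\E[(r-\sigma(R)/N)(1-r)]$. Hence
\begin{equation}\label{source}
\lambda\Pi-D_i\to(1-p)(1-q)(\lambda q-1)-p
\end{equation}
and
\[
N(\Pi-\Pi')=\tfrac N{N-1}\E[r(1-r)]+\E[\sigma(R_0)(1-r)]+\E[\ind_TY(1-r)]+o(1).
\]
The first term on the right tends to $(1-p)q(1-q)$. The second equals
\[
\E\big[\sigma(R_0)\{1-g_A(1-e^{-X_Ng_A})\}\big]+o(1),
\]
which tends to $X\chi D$. In the third term, replacing $r$ by $g_A$ costs at most $\|Y\|_2\|R_0\|_2/N=o(1)$, where $\|R_0\|_2^2=\E|R_0|^2$. What remains is $\E[Y\psi(g_A)]$, with $\psi(s)=(1-e^{-X_Ns})(1-s)$. Exchanging $A$ and $B$, and using $Y=N(g_A-g_B)$, we obtain
\[
\E[Y\psi(g_A)]=\tfrac12\E\big[Y\{\psi(g_A)-\psi(g_B)\}\big]=\frac{\E[Y^2\psi'(\zeta)]}{2N}
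\]
for some $\zeta$ between $g_A$ and $g_B$. By (b), either $Y=0$ or $\zeta$ is within $\epsilon$ of $q$. Since $\psi'(q)\to pX(1-q)-(1-p)$, \eqref{variance} gives the limit of the third term. Collecting the three terms,
\begin{equation}\label{peers}
N(\Pi-\Pi')\to\frac{(1-p)q(1-q)}{(1-h\nu)^2}\Big\{(1-h\nu)^2+\frac{XD(1-h\nu)}{(1-p)q}+\frac{X(1-q)p}{1-p}-1\Big\}.
\end{equation}
At $X=X^*$ we have $p=p^*$ and $D=D^*$, and the expression in braces is $\Gamma(h)$. The limits \eqref{source} and \eqref{peers} hold along every convergent sequence of parameters. They are therefore uniform on compact subsets of $(0,\infty)\times[-1,1)$.

\paragraph{Step 4. Equilibria.}
(i) The limit in \eqref{source} does not depend on $h$, is strictly increasing in $X$, and vanishes at $X^*$. Choose a small $\delta>0$. Then choose $\delta'\le\delta$ so that, for $|X-X^*|\le\delta'$, the limit in \eqref{peers} is positive at $h^*-\delta$ and negative at $h^*+\delta$.

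The Poincar\'e--Miranda theorem \cite{Kul} states that a continuous map from a rectangle to $\mathbb R^2$ has a zero if, for each $k$, its $k$th coordinate takes opposite signs on the two sides perpendicular to the $k$th axis. For large $N$ it applies to $(\lambda\Pi-D_i,\ N(\Pi-\Pi'))$ on $[X^*-\delta',X^*+\delta']\times[h^*-\delta,h^*+\delta]$. At the zero, $\lambda\Pi=\lambda\Pi'=D_i$. By Lemma \ref{lem1} with $\gamma_i=1$, the profile is consistent. By the proof of Theorem \ref{thm2}(i), it is a PSPBE. Letting $\delta\to0$ slowly with $N$ gives $h_N\to h^*$.

(ii) Suppose $h_N\to h<1$ along a subsequence. Theorem \ref{thm1}(iii) gives $x\to0$, so Step 1 applies. If $X_N\to0$, there is no seed with probability tending to one. If $X_N\to\infty$, then $G$ is seeded with probability tending to one. Both cases contradict Theorem \ref{thm1}(i), which by Step 3 also forces any finite positive limit point of $X_N$ to be $X^*$.

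Opposite-type players receive attention, so $\Pi\le\Pi'$ by Lemma \ref{lem1}. Thus $\Gamma(h)\le0$, which implies $h>0$. Same-type players then receive attention too. So $\Pi=\Pi'$ and $\Gamma(h)=0$, and hence $\Gamma(1)<0$ and $h=h^*$.

(iii) As $\tau\to\infty$ we have $q\to1$, $\nu\to0$, and $-\log p^*=\mu q+O(1)$. So $X^*/\mu\to1$, and $\Gamma(h)/\nu\to\lambda-2h$ uniformly on $[-1,1]$. \qed

\section{Proof of Theorem \ref{thm4}}

Let a \emph{core} of $m$ players use the profile in Lemma \ref{lem3}, with source attention $x>0$ and peer attention $y=\tau-x$. We have $y>0$. Otherwise peers would be informed independently with probability $1-e^{-\tau}>1/\lambda$, contrary to Lemma \ref{lem1}. Below, $c$ denotes positive constants that depend only on $(K,\tau,\lambda)$, and limits are taken as $m\to\infty$.

Fix a core member $i$. Let $W_k=|R_k|/m$ and $V_k=|R_k^{-i}|/(m-1)$. Put $w=\lambda W_{K-1}-1$ and $v=\lambda V_{K-1}-1$. Then $i$'s exposure is $\tau+yv$, and his first-order condition is
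\begin{equation}\label{corefoc}
\E[ve^{-yv}]=0.
\end{equation}

\paragraph{Step 1. Concentration.} Let $\Lambda_j$ be the number of players reachable from $j$ by at most $K$ open links, including $j$. It does not depend on the links into $j$. It is dominated by $K$ generations of a branching process with binomial offspring of mean at most $\mu$, so $\E\Lambda_j^2=O(1)$. Changing the links into $j$ changes $|R_k|$ by at most $\Lambda_j$ for $k\le K$. Hence $\|W_k-V_k\|_2=O(1/m)$.

The Efron--Stein inequality \cite{ES} states that $\Var F\le\frac12\sum_j\E(F-F^{(j)})^2$, where $F^{(j)}$ results from resampling the $j$th of the independent inputs of $F$. Taking the links into $j$ as the $j$th input gives $\Var W_k=O(1/m)$, and so $\Var V_k=O(1/m)$. By \eqref{corefoc}, $|\E v|\,\E e^{-yv}=|\E[(v-\E v)e^{-yv}]|=O(m^{-1/2})$. Therefore
\[
\E v^2=O(1/m),\qquad\E w^2=O(1/m),\qquad\E W_{K-1}\to1/\lambda.
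\]
Counting paths shows that $1-e^{-x}\le\E W_{K-1}\le x\sum_{k=0}^{K-2}\mu^k$. With \eqref{maintained}, this gives $x\ge c$ and $y\ge c$ for large $m$.

\paragraph{Step 2. The outsider relies more on peers.} Take a core member $j\ne i$. Suppose that $i$ hears from the source, the link $i\to j$ is open, and all other links into $j$ are closed. Since $K\ge3$, we then have $j\in R_{K-1}\setminus R^{-i}_{K-1}$. Hence
\[
\E[w-v]\ge\lambda(1-e^{-x})\big(1-e^{-\lambda y/(m-1)}\big)e^{-\mu}\ge c/m.
\]
By convexity and symmetry, the outsider has an optimal allocation that spreads some amount $y_o$ evenly over the core. This amount minimizes $\E e^{-sw}$ over $s\in[0,\tau]$. The derivative of that function is $-H(s)$, where $H(s)=\E[we^{-sw}]$. By \eqref{corefoc},
\[
H(y)=\E[we^{-yw}-ve^{-yv}]=\E[w-v]+O\big(\|w-v\|_2(\|w\|_2+\|v\|_2)\big)\ge c/m
\]
for large $m$. On the other hand, $|H'|=O(\E w^2)=O(1/m)$. Since $\tau-y\ge c$, it follows that $y_o\ge y+c$.

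\paragraph{Step 3. The outsider is not worth following.} Let $b=1-\lambda\E W_{K-2}$. By Step 1, a core member is informed by round $K-1$ with probability $1-e^{-\tau+yb}+o(1)$. This probability tends to $1/\lambda$, so $yb\to\tau-\phi(\lambda)>0$. In particular, $b\ge c$. The outsider is informed by round $K-1$ with probability $1-e^{-\tau+y_ob}+o(1)$. By Step 2, this is below $1/\lambda$ for large $m$.

\paragraph{Step 4. Equilibrium.} Fix such an $m$. Let all $2N$ players intend the same decision, and let the $2N-m$ players outside the core use the outsider's allocation. Nobody follows them, so diffusion within the core is unchanged.

Harris's inequality \cite{Har} states that an increasing and a decreasing function of independent variables are nonpositively correlated. So, for any player $l$ and any peripheral player $k\ne l$,
\[
\lambda\E[u_l\xi_k]\le\lambda D_l\,\E\xi_k<D_l.
\]
The remaining conditions of Lemma \ref{lem1} hold by construction, so the profile is consistent.

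The function $s\mapsto\E e^{-sv}$ is strictly convex and is minimized at $y>0$. Hence $\beta_m:=\E e^{-yv}<1$. Core members have disruption probability $\beta_me^{-\tau}$, and by Lemma \ref{lem2}(i) peripheral players do at least as well. Switching decisions yields a disruption probability of at least $e^{-\tau}$, so it is unprofitable when $\beta\ge\beta_m$. \qed

\section{Proofs of Propositions \ref{prop1} and \ref{prop2}}

\paragraph{Proof of Proposition \ref{prop1}.}
Let $D_o(\tau')$ be the disruption probability of an outsider with bandwidth $\tau'$. Pass to a subsequence on which a fixed group $g$ maximizes $\lambda_g(1-D_o(\tau_g))$. A group with both the largest bandwidth and the largest visibility is always a maximizer. Put $J=g\cap S_d$ and $(\tau,\lambda)=(\tau_g,\lambda_g)$.

Lemma \ref{lem2}(i), applied to each group, gives the first part of \eqref{leading}. The second part holds because some group satisfies \eqref{maintained}. Steps 1 and 2 of the proof of Theorem \ref{thm1}, and the derivation of \eqref{upper} and \eqref{lower}, use only \eqref{leading} and Lemmas \ref{lem1} and \ref{lem2}. Here \eqref{leading} also ensures that $f_\infty$ has a positive root and that $\lambda q>1$. So the limit has two points, and $p\le p_g^*$. Since $D_i\ge e^{-\bar\mu}$, \eqref{lower} gives $p>0$. If $\tau_g$ is the largest bandwidth, then $D_i\ge D_o(\tau_g)$, and \eqref{lower} gives $p\ge p_g^*$. \qed

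\paragraph{Proof of Proposition \ref{prop2}.}
(i) Let $s=\max_j(1-D_j^d)$. Jensen's inequality gives $s\le1-\exp(-\tau\max\{1,\lambda s\})$. So either $s\le1/\lambda<q$, or $s\le1-e^{-\mu s}$. In both cases $s\le q$.

(ii) A player meets the floor with the source biased toward his intended decision. Impose the same floor on the outsider. All feasible sets remain convex, and the copying arguments respect the floor. So Lemmas \ref{lem2} and \ref{lem3}, the proof of Theorem \ref{thm2}(i), and Step 1 of the proof of Theorem \ref{thm1} still apply. Now $x_\infty\ge\epsilon>0$, so $Z_\infty$ is constant. Step 2 of that proof excludes $x_\infty>\epsilon$. Thus $Z_\infty=z_\epsilon$, and Lemma \ref{lem2}(ii) gives the limiting loss.

(iii) Suppose $x_i>0$. Player $i$ can copy the allocation of any $j\ne i$, dropping the attention meant for himself. This gives him an exposure of at least $Z_j^{-i}$, so $\Prb(j\in R^{-i}_{\kappa-1})\le1-D_i$. Since $\lambda(1-D_i)>1$, it follows that $\E Z_i\le\mu(1-D_i)$. Lemma \ref{lem1} with $\gamma_i=1$ gives $\E[Z_ie^{-Z_i}]=\tau D_i$.

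Let $\hat\E$ denote expectation under the density $(1-e^{-Z_i})/(1-D_i)$. Put $\rho(z)=z/(1-e^{-z})$ and $\varsigma(z)=\rho(z)-z=z/(e^z-1)$. Both functions are convex on $(0,\infty)$, $\rho$ is increasing, and $\varsigma$ is decreasing. By Jensen's inequality,
\[
\rho(\hat\E Z_i)\le\hat\E\rho(Z_i)=\frac{\E Z_i}{1-D_i}\le\mu=\rho(\mu q).
\]
So $\hat\E Z_i\le\mu q$. Applying Jensen's inequality again,
\[
\frac{\tau D_i}{1-D_i}=\hat\E\varsigma(Z_i)\ge\varsigma(\hat\E Z_i)\ge\varsigma(\mu q)=\mu(1-q).
\]
This is equivalent to $D_i\ge D^*$. \qed

\end{document}
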